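# Proof of a first-order dynamical phase transition in the monitored Rydberg collision model

Claude

*Autonomous unpublished manuscript*

**Abstract.** Mid-circuit measurements turn the evolution of a quantum simulator into a space-time record, whose statistics can undergo phase transitions. For a Rydberg chain monitored by ancilla qubits, simulations of up to 60 sites indicate a first-order transition between active and inactive records, possibly at zero counting field. Here we prove that this transition exists in the thermodynamic limit when the drive is weak and the interaction is close to a stroboscopic resonance. We obtain the resonance condition and the leading behavior of the critical field in closed form. The activity and the temporal correlations jump at the transition, and the peak of the activity variance grows exponentially with system size. The critical field is strictly positive throughout this regime, and exactly on resonance it scales as the fourth power of the drive. The unbiased dynamics thus comes very close to phase coexistence without reaching it.

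---

**Introduction. —** A many-body system with a featureless stationary state can still have sharply distinct dynamical phases. In classical kinetically constrained models, weighting trajectories by their activity with a counting field $s$ reveals a first-order transition at $s=0$ [1,2]. The proofs use the fact that the constraint is hard, so that some configurations are exactly frozen. Softening the constraint moves the transition to $s\neq0$ or removes it, as has been shown using special symmetries and mappings to Hermitian spin chains [3,4].

Cech *et al.* [5] brought this question to a chain of Rydberg atoms that repeatedly collides with measured ancillas. For $L\le7$ sites they found an abrupt change of the record statistics near $s=0$, which they attributed to a first-order transition. Later work examined large-scale records [6] and East-type circuits with hard [7] and soft [8] constraints. The strongest evidence for the collision model is due to Cea *et al.* [9], who used tensor networks for $L\le60$. They reported coexistence in the unbiased dynamics at three interaction strengths, with an extrapolated critical field of $(2\pm3)\times10^{-5}$ at one of them. This evidence is numerical. The classical arguments do not carry over, because the blockade is imperfect and the tilted channel is non-Hermitian with complex matrix elements.

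In this paper, we prove that the singularity survives as $L\to\infty$, identify the interaction strengths that produce it, and show that it lies at $s>0$. We treat the exact quantum channel, without Trotter or rate-equation approximations. The drive must be weak, but the required smallness does not depend on $L$.

**Collision model setup. —** We use the model of Ref. [5]. A ring of $L$ qubits interacts for a time $\Delta t$ with $L$ ancillas prepared in $|\mathbf 0_{\rm A}\rangle$, according to

$$H_{\rm CM}\Delta t=\omega\sum_i\sigma_i^x+\varphi\sum_i n_in_{i+1}+b\sum_iP_i\otimes\tau_i^x .\tag{1}$$

Here $n=1-P=|1\rangle\langle1|$, $\omega=\Omega\Delta t$, $\varphi=V\Delta t$ and $b=\pm\sqrt{\gamma\Delta t}$, with Rabi frequency $\Omega$, interaction strength $V$ and dephasing rate $\gamma$. The sign of $b$ does not affect the records, so we allow both. We write $p=\sin^2b$.

After each collision the ancillas are measured and reset. Outcomes $\mathbf k\in\{0,1\}^L$ correspond to Kraus operators $K_{\mathbf k}=\langle\mathbf k_{\rm A}|e^{-iH_{\rm CM}\Delta t}|\mathbf 0_{\rm A}\rangle$. Starting from the fully mixed stationary state, we weight each record of $T$ collisions by $e^{-s\sum_{i,t}k_i(t)}$ and denote normalized averages by $\langle\cdot\rangle_s$. The scaled cumulant generating function is the convex function

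$$\theta_L(s)=\frac1L\log\Lambda_s ,\tag{2}$$

where $\Lambda_s$ is the spectral radius of $\mathcal E_s[\rho]=\sum_{\mathbf k}e^{-s\sum_ik_i}K_{\mathbf k}\rho K_{\mathbf k}^\dagger$. The dynamical order parameters are the activity and the temporal correlations,

$$a=\frac1{LT}\sum_{i,t}\langle k_i(t)\rangle_s,\qquad c_{(0,1)}=\frac1{LT}\sum_{i,t}\langle k_i(t-1)k_i(t)\rangle_s-a^2 .\tag{3}$$

Statements about them refer to all limit points as first $T\to\infty$ and then $L\to\infty$.

**Resonances and emergent kinetic constraint. —** To second order in the drive, a qubit with $j$ excited neighbors flips at a rate $\omega^2r_j$ per collision, where

$$r_j=\frac{b^2\,\mathrm{sinc}^2\frac{j\varphi+b}{2}\;\mathrm{sinc}^2\frac{j\varphi-b}{2}}{|1-e^{ij\varphi}\cos b|^2},\qquad \mathrm{sinc}\,y=\frac{\sin y}{y}.\tag{4}$$

For $\Delta t\to0$ this gives the known Lorentzian rates of dephased Rydberg gases [10], which never vanish. At finite $\Delta t$, however, $r_2$ vanishes at the resonances

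$$\varphi_0=\pi k+\frac b2,\quad k\in\mathbb Z\setminus\{0\},\qquad\text{that is,}\qquad 2V\Delta t=2\pi k\pm\sqrt{\gamma\Delta t}.\tag{5}$$

A qubit then needs a neighbor in $|0\rangle$ in order to flip, which is the Fredrickson–Andersen constraint. We call a resonance *generic* if none of $3\varphi_0$, $7\varphi_0$, $8\varphi_0$ is a multiple of $2\pi$. This excludes a discrete set of $b$ and ensures $r_0,r_1>0$ and $0<|\cos b|<1$.

The constraint is soft for two reasons. First, at $\varphi=\varphi_0+\delta$ one has

$$r_2=\frac{16b^2\delta^2}{(4\varphi_0^2-b^2)^2}+O(\delta^3).$$

Second, even at $\delta=0$, two adjacent qubits can leave the fully excited state together. This happens at a rate $\omega^4r_*$, with an explicit constant $r_*>0$ given in Eq. (S6). We combine both effects into

$$\lambda=r_2+r_*\omega^2,\qquad \bar s=\frac{2\omega^2\lambda}{p},\tag{6}$$

so that $\lambda$ is comparable to $\delta^2+\omega^2$.

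**Dynamical phases in the thermodynamic limit. —** Our main result is the following.

**Theorem.** *Fix a generic resonance. For all sufficiently small $|\delta|$ and $\omega>0$ there is an integer $\ell_0$ such that the following holds for $|s|\le2\bar s$, as $L\to\infty$ through multiples of $\ell_0$.*

*(i) $\theta_L$ converges to a limit $\theta$, uniformly and exponentially fast in $L$.*

*(ii) $\theta$ is real analytic except at exactly one point,*

$$s_c=\frac{2\omega^2}{\sin^2b}\,\big(r_2+r_*\omega^2\big)\big[1+O(\lambda^{1/3})\big]>0 .\tag{7}$$

*(iii) Both order parameters jump at $s_c$:*

$$\begin{aligned}s<s_c:&\quad a=p/2+O(\lambda^{1/3}),&& c_{(0,1)}=p^2/4+O(\lambda^{1/4}),\\ s>s_c:&\quad a=O(\lambda^{1/3}),&& c_{(0,1)}=O(\lambda^{1/4}).\end{aligned}\tag{8}$$

*(iv) The peak $\sup_s\theta_L''(s)$ of the scaled variance grows at least exponentially in $L$.*

The proof is given in the Supplemental Material. A similarity transformation turns $\mathcal E_s$ into a circuit with an active and an inactive reference state. We show that the boundaries between them are exponentially costly in space-time, and then apply Pirogov–Sinai theory. The two phases have free energies close to $-ps/2$ and $-\omega^2\lambda$, which cross at Eq. (7).

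The method builds on the elimination of off-diagonal terms in quantum lattice models [11], on Yarotsky's use of blocking and the Schwarz lemma for a unique gapped ground state [12], and on truncated contour models [13–15]. The additional step needed here is a contour estimate for a non-Hermitian channel with two competing phases and two widely separated time scales.

Since $s_c>0$, the function $\theta$ is analytic at $s=0$, and the unbiased dynamics lies strictly inside the active phase. Its distance from coexistence is only of order $\omega^4$ on resonance, which is hard to distinguish from zero in a simulation. The resonances are also necessary for such a close approach. If $\sin2b\ne0$ and $r_1,r_2>0$ are held fixed, then $\theta$ is analytic in a window $|s|<\mathrm{const}\times\omega^2$ for all small $\omega$.

The simulations of Refs. [5,9] use $\Omega\Delta t=1.25$ and $\gamma=3\Omega$, which the theorem does not cover. A comparison is nevertheless suggestive. For these values, three consecutive solutions of Eq. (5) are $V/\Omega\approx4.25$, $5.80$ and $6.77$, while Ref. [9] reports coexistence at $4.3$, $5.875$ and $6.8$. The two lower solutions, $1.74$ and $3.29$, are not among the reported points.

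**Conclusions and outlook. —** We have proved that the records of the Rydberg collision model undergo a first-order transition in the thermodynamic limit, at finite interaction strength. It is caused by a resonance specific to discrete time, and pair flips keep it at a positive counting field. The proof uses periodic boundaries and sizes divisible by $\ell_0$, and it gives no numerical threshold for the drive. It remains open whether $s_c$ stays positive at strong drive, and what happens at the resonances of $r_1$.

---

# SUPPLEMENTAL MATERIAL

We regard operators as vectors $|\rho)$ with the Hilbert–Schmidt product, and norms of maps are the induced operator norms. Unless stated otherwise, constants $C$ and $O(\cdot)$ depend only on the chosen resonance. We write $s=\omega^2\hat s$ with complex $|\hat s|\le1$. For real $\hat s$, all maps below preserve Hermiticity, so their traces are real. Expanding the ancillas in eigenstates of $\tau^x$ shows that $\mathcal E_0$ is the uniform average of the unitary evolutions $U_{\mathbf m}$ obtained by replacing $\tau_i^x$ with $m_i=\pm1$ [5].

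## I. Elimination of coherences

In this section, we decouple populations from coherences through third order, with bounds uniform in $L$.

For a basis vector $|\mathbf n\rangle\langle\mathbf n'|$, let $N_i=|n_i-n_i'|$ and $N=\sum_iN_i$. At $\omega=s=0$ the channel is a diagonal map $D$ with eigenvalues

$$(\cos b)^N\exp\Big[-i\varphi\sum_i(n_in_{i+1}-n_i'n_{i+1}')\Big].$$

Thus $D=|\cos b|^N\mathcal U$. Here $\mathcal U$ is a product of one- and two-site diagonal phases, each equal to 1 when its sites carry no coherence.

Give each site its own complex drive $|\omega_i|\le1$ and counting field $\hat s\omega_i^2$, and continue the channel holomorphically. We call a holomorphic family $\Psi(\boldsymbol\omega)$ with $\Psi(0)=1$ *local* if, for some constants $R$ and $C$:

- it acts within distance $R$ of $\operatorname{supp}\boldsymbol\omega$ and has norm at most $C^{|\operatorname{supp}\boldsymbol\omega|}$;
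- $\Psi(\boldsymbol\omega+\boldsymbol\omega')=\Psi(\boldsymbol\omega)\Psi(\boldsymbol\omega')$ whenever the two supports are more than $2R$ apart.

The family $D^{-1}\mathcal E_s$ is local. Indeed, undriven sites conserve $n_i$. The terms of Eq. (1) that touch no driven site therefore commute with all others, and their effect cancels against $D^{-1}$. The remaining terms factorize over separated groups of driven sites.

Locality is preserved by products and by conjugation with $D$ or with factors of $\mathcal U$. Exponentials of polynomials with bounded finite-range terms and no constant term are local. Conversely, factorization implies that the terms of any fixed degree in $\log\Psi$ have finite range.

Let $\mathcal A$ be the degree-$j$ part of $\log(D^{-1}\mathcal E_s)$, and let $S$ be homogeneous of degree $j$. Replacing $\mathcal E_s$ by $e^{-S}\mathcal E_se^S$ leaves lower degrees unchanged and sends $\mathcal A$ to $\mathcal A+S-D^{-1}SD$. For basis vectors $e,e'$ with different $N$, choose

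$$(e'|S|e)=\frac{(e'|\mathcal A|e)}{D_e/D_{e'}-1},\tag{S1}$$

and set all other matrix elements to zero. The denominator is bounded away from zero, since $|D_e/D_{e'}|$ is a nonzero integer power of $|\cos b|$. It depends only on sites within distance one of those where $e$ and $e'$ differ. Hence $S$ has bounded finite-range terms, and it removes the part of $\mathcal A$ that changes $N$.

We do this successively for $j=1,2,3$. Conjugation with $(-1)^{N_i}$ reverses the sign of $\omega_i$, and each step preserves this property. A monomial therefore changes $N_i$ exactly when it is odd in $\omega_i$. In particular, all terms of degree one and three are removed. We obtain a local family $\mathcal W$ such that the local family

$$D^{-1}\mathcal W^{-1}\mathcal E_s\mathcal W=1+G+(\text{degree}\ge4),\qquad G=\sum_{i\le j}\omega_i\omega_jG_{ij},\tag{S2}$$

has bounded finite-range coefficients $G_{ij}$ that commute with $N$.

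## II. Flip rates

In this section, we compute $G$ on populations and define the constant $r_*$.

**Single flips.** For $i\ne j$, the term $G_{ij}$ changes both $N_i$ and $N_j$ but conserves $N$, so it vanishes at $N=0$. To find $G_{ii}$, drive only site $i$, fix the other qubits with $j$ excited neighbors, and first set $\hat s=0$.

The channel is then the average $\langle\cdot\rangle$ over the two unitaries $U=e^{-i(\omega\sigma^x+yn)}$ with $y=j\varphi\pm b$. To first order, $U$ maps $|\psi\rangle\propto|0\rangle+\omega z|1\rangle$ to $|\psi\rangle+\omega(\alpha-zu)|1\rangle$, where $u=1-e^{-iy}$ and $\alpha=-u/y$. For $z=\langle\alpha\rangle/\langle u\rangle$, the state $\rho_\psi=|\psi\rangle\langle\psi|$ obeys $(\mathcal E_0-1)\rho_\psi=O(\omega^2)$. Writing $|0)=|0\rangle\langle0|$, Eq. (S2) gives, up to $O(\omega^3)$,

$$\omega^2(0|G_{ii}|0)=(0|\mathcal W^{-1}(\mathcal E_0-1)|\rho_\psi)=(\rho_\psi|\mathcal E_0-1|\rho_\psi)=-\omega^2\big\langle|\alpha-zu|^2\big\rangle .\tag{S3}$$

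Label the two values of $y$ by 1 and 2. For both of them,

$$|\alpha-zu|=\frac{|u_1u_2|\,|1/y_1-1/y_2|}{|u_1+u_2|},$$

whose square is $r_j$ of Eq. (4). Unitality and trace preservation make the rows and columns of the $2\times2$ population block sum to zero. The counting field multiplies $|0)$ by $1-p\hat s\omega^2+O(\omega^4)$. With $X_i$ exchanging the two populations of site $i$, we thus have

$$-G_{ii}\big|_{N=0}=r_{n_{i-1}+n_{i+1}}(1-X_i)+p\hat sP_i .\tag{S4}$$

**Pair flips.** Let $\delta=0$. Under $U_{\mathbf m}$, a single hole in $|1\cdots1\rangle$ has energy $y_\pm=-2\varphi_0\pm b$, with $y_+=-2\pi k$. Measure time in units of $\Delta t$, and take amplitudes relative to that of $|1\cdots1\rangle$. To leading order, the hole amplitude $\omega c_\pm$ obeys $i\dot c_\pm=y_\pm c_\pm+1$. The solutions

$$c_\pm(t)=-\frac1{y_\pm}+\Big(\frac1{y_\pm}-\frac1{y_-}\Big)e^{-iy_\pm t}$$

both equal $-1/y_-$ at $t=0$ and at $t=1$.

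Two adjacent holes with signs $m,m'$ have energy $y=y_m+y_{m'}+\varphi_0$. Writing their amplitude as $\omega^2(c_mc_{m'}+\beta)$ gives $i\dot\beta=y\beta+\varphi_0c_mc_{m'}$. One collision therefore changes $\beta$ from $z$ to $z+\alpha-zu$, where now

$$u=1-e^{-iy},\qquad\alpha=-i\varphi_0\int_0^1e^{-iy(1-t)}c_m(t)c_{m'}(t)\,dt .\tag{S5}$$

The average over the four sign choices gives $\langle u\rangle=1-e^{3i\varphi_0}\cos^2b\neq0$. We define

$$r_*=\Big\langle\Big|\alpha-\frac{\langle\alpha\rangle}{\langle u\rangle}\,u\Big|^2\Big\rangle .\tag{S6}$$

For the signs $(-,-)$ and $(+,-)$, the energy $y$ equals $-7\varphi_0$ and $-3\varphi_0$ modulo $2\pi$. At a generic resonance, $u$ is thus nonzero in both cases. Integration gives

$$\Big(\frac\alpha u\Big)_{--}=\frac{-\varphi_0}{y_-^2(2y_-+\varphi_0)},\qquad\Big(\frac\alpha u\Big)_{+-}=\frac1{3y_+y_-}+\frac{\varphi_0(y_--y_+)}{y_+y_-^2(y_-+\varphi_0)} .$$

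Using $y_++y_-=-4\varphi_0$, their difference is $-2b/[3y_-(y_-+\varphi_0)(2y_-+\varphi_0)]\ne0$. Hence $\alpha$ is not proportional to $u$, and $r_*>0$.

## III. Circuit representation

In this section, we rewrite $\mathcal E_s$ exactly as a circuit acting on blocks of $\ell=\lceil4\log_2(1/\lambda)\rceil$ sites. Taylor expansions in $\omega$ are taken at fixed $\ell$ and $\hat s$. We set $x=s/\bar s$ and consider complex $|x|\le4$, so that $\hat s=2\lambda x/p$.

**Gates.** Let $\underline r=\min(r_0/2,r_1)$. Then

$$r_{n_{i-1}+n_{i+1}}=\underline r(P_{i-1}+P_{i+1})+r_i'+r_2n_{i-1}n_{i+1},$$

where $r'_i\ge0$ vanishes if both neighbors are excited. Split $G_{ii}$ into the two-site terms $-\underline rP_{i\pm1}(1-X_i)$, extended by zero to coherences, and a remainder.

Now distribute all terms of $G$ over pairs of adjacent blocks. A term inside one block is shared equally by the two pairs containing that block. A term crossing a block boundary goes to the unique pair containing it. This gives $G=G_{\rm e}+G_{\rm o}$ for even and odd pairs. Likewise, write $\mathcal U=\mathcal U_{\rm o}\mathcal U_{\rm e}$, with each phase factor assigned to one pair containing it. With $\mathcal S=\mathcal W\mathcal U_{\rm o}$, Eq. (S2) becomes

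$$\mathcal T:=\mathcal S^{-1}\mathcal E_s\mathcal S=\big(|\cos b|^{N/2}\mathcal U_{\rm e}e^{G_{\rm e}}\big)\big(|\cos b|^{N/2}e^{G_{\rm o}}\mathcal U_{\rm o}\big)F .\tag{S7}$$

The family $F=1+(\text{degree}\ge4)$ is local, with constants independent of $\ell$.

Set all $\omega_i=\omega$. Each bracket in Eq. (S7) is a layer of gates $g$ on disjoint pairs. A gate commutes with the projector $\Pi$ onto the coherence-free states of its pair, and

$$\|g(1-\Pi)\|\le|\cos b|^{1/2}e^{C\ell\omega^2}\le|\cos b|^{1/4},\qquad g\Pi=e^{-\omega^2(h_0+h_1)}\Pi .\tag{S8}$$

Here $h_1$ collects the terms with $r_2$ or $\hat s$, so $\|h_1\|=O(\ell\lambda)$. The operator $h_0$ is real and symmetric, has norm $\kappa=O(\ell)$, and obeys

$$h_0\ge\frac{\underline r}2\sum_{i=1}^{2\ell-1}e_i,\qquad e_i=P_i(1-X_{i+1})+P_{i+1}(1-X_i).$$

Denote by $|I)$ the fully excited population vector of a block and by $|+)$ the normalized uniform one. The kernel of $h_0$ is spanned by $|II)$ and $|{+}{+})$, because the flips in the $e_i$ connect all configurations containing a 0.

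**Gap.** We use the projector method of Ref. [16]. The eigenvalues of $e_i$ are $0,0,1,3$, so $e_i\ge\pi_i$, the projector onto its range. On three sites, omitting $111$, the kernel of $\pi_1$ is spanned by the normalized indicators of $\{110\}$, $\{000,010,100\}$ and $\{001,011,101\}$. The kernel of $\pi_2$ is spanned by their mirror images. The overlap matrix

$$\frac13\begin{pmatrix}0&0&\sqrt3\\0&2&1\\ \sqrt3&1&1\end{pmatrix}$$

has eigenvalues $1$ and $\pm\sqrt2/3$. The nonzero eigenvalues of $\pi_1+\pi_2$ are thus at least $1-\sqrt2/3$, which gives $\{\pi_1,\pi_2\}\ge-\frac{\sqrt2}3(\pi_1+\pi_2)$. Nonadjacent projectors commute, so

$$\Big(\sum_i\pi_i\Big)^2\ge\Big(1-\frac{2\sqrt2}3\Big)\sum_i\pi_i .$$

The gap of $h_0$ therefore has a positive lower bound independent of $\ell$.

**Decomposition of a gate.** Let $|A)$ be the normalized uniform vector over all block configurations except $1\cdots1$. It is orthogonal to $|I)$ and differs from $|+)$ by $O(2^{-\ell/2})=O(\lambda^2)$. Put $Q=|II)(II|+|AA)(AA|$ and $Q'=\Pi-Q$.

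Unit vectors in the range of $Q'$ have overlap $O(\lambda^2)$ with $\ker h_0$. On that range, the spectrum of $Q'e^{-\omega^2h_0}Q'$ therefore lies in $[1-\omega^2\kappa,\,1-\omega^2\mu]$ for a constant $\mu>0$. We write

$$g=Q+(1-\omega^2\kappa)Q'+J+v,\qquad J=Q'(e^{-\omega^2h_0}-1+\omega^2\kappa)Q'+g(1-\Pi),\tag{S9}$$

which defines $v$. Then $\|Q'JQ'\|\le\omega^2(\kappa-\mu)$. Since $\|h_0Q\|=O(\ell\lambda^2)$, we also have $\|v\|=O(\omega^2\ell\lambda)$.

**Decomposition of $F$.** For a nonempty set $Y$ of sites, let

$$F_Y=\sum_{Y'\subset Y}(-1)^{|Y\setminus Y'|}F(\omega1_{Y'}).$$

This collects the monomials containing exactly the variables in $Y$. The Schwarz lemma gives $\|F_Y\|\le C^{|Y|}\omega^{\max(4,|Y|)}$.

Let $\bar Y$ consist of the blocks meeting $Y$ and their neighbors, and let $|\bar Y|\le3|Y|$ count these blocks. Call $Y$ connected if it cannot be split into two parts with disjoint $\bar Y$. By locality, $F$ is the sum of $\prod F_Y$ over all families of connected sets with disjoint $\bar Y$, including the empty family. At most $(C\ell)^j$ connected sets of size $j$ cover a given block. For any fixed $B$ and small $\lambda$, it follows that

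$$\sum_{\text{connected }Y:\ \bar Y\ni\text{ given block}}B^{|\bar Y|}\|F_Y\|=O(\ell^4\omega^4).\tag{S10}$$

## IV. Escape from the reference states

In this section, we determine the diagonal matrix elements of $F$ at fourth order. For $q\in\{I,+\}$, let $L\chi_q$ be the coefficient of $\omega^4$ in $(q|F|q)$, with all blocks in the state $q$. We claim

$$\chi_+=O(\lambda^{1/2}),\qquad\chi_I=-r_*+O(\lambda^{1/2}).\tag{S11}$$

The fourth-order part of $F$ is that of $\log F$. It consists of finite-range terms that are Lipschitz in $(\varphi,\hat s)$, uniformly in $\ell$. It thus suffices to compute $\chi_q$ at $\delta=\hat s=0$ and fixed $L$. There, both gate layers leave $(q|$ invariant. For any $|\rho)=|q)+O(\omega)$, Eq. (S7) then gives

$$(q|\mathcal S^{-1}(\mathcal E_0-1)|\rho)=(q|(F-1)\mathcal S^{-1}|\rho)=\omega^4L\chi_q+O(\omega^5).\tag{S12}$$

Taking $|\rho)=|+)$, which is stationary, yields $\chi_+=0$.

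For $q=I$, take the pure state $\rho_\psi$ with

$$|\psi\rangle\propto\bigotimes_i\Big(|1\rangle-\frac\omega{y_-}|0\rangle\Big)+\omega^2z\sum_i|i,i+1\rangle .$$

Here $|i,i+1\rangle$ has two adjacent holes, and $z=\langle\alpha\rangle/\langle u\rangle$ refers to Eq. (S5). By Sec. II,

$$U_{\mathbf m}|\psi\rangle\propto|\psi\rangle+\omega^2\sum_i(\alpha-zu)_{m_im_{i+1}}|i,i+1\rangle+O(\omega^3).$$

The correction has zero mean, so $(\mathcal E_0-1)\rho_\psi=O(\omega^3)$.

Moreover, $(I|\mathcal S^{-1}=(\rho_\psi|+O(\omega^2)$. Indeed, both left vectors equal $(I|$ at $\omega=0$ and are invariant under $\mathcal E_0$ up to $O(\omega^2)$. Their first-order terms lie in the sector $N=1$, where $1-D$ is invertible, so these terms coincide.

Up to $O(\omega^5)$, the left side of Eq. (S12) is therefore the mean of $|\langle\psi|U_{\mathbf m}|\psi\rangle|^2-1$, which is $-\omega^4Lr_*$. This proves Eq. (S11).

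## V. Space-time contours

In this section, we express $\operatorname{Tr}\mathcal T^T$ as a sum over contours with exponentially small weights.

Let $\varepsilon$ be a small absolute constant, to be fixed in Sec. VI, and set $B=(2e^2/\varepsilon)^{25}$. Choose an even integer $\ell_1\geq4$ of order $\ell$ and an integer $t_1\ge\omega^{-2}$ of order $\omega^{-2}$ such that

$$B^{1/\ell_1}\le\min\Big\{1+\frac\mu{2\kappa},\,|\cos b|^{-1/4}\Big\},\qquad B^{1/t_1}\le1+\frac{\omega^2\mu}2 .\tag{S13}$$

For small $\lambda$ we have $t_1\ge\ell_1$. A *cell* consists of $\ell_1$ blocks and $t_1$ time steps. Set $\ell_0=\ell\ell_1$ and $\nu=\ell_0t_1$. For $L=\ell_0M$ and $T=t_1M'$, the cells form an $M\times M'$ torus $\mathbb T$. We take $M$ large and $M'\ge2L$.

**Histories.** Expand every gate by Eq. (S9) and every $F$ into the $F_Y$. Between consecutive layers, project each block onto $|I)$, onto $|A)$, or onto their orthogonal complement. This gives it a label $I$, $A$ or $*$. Each resulting term of the trace is a *history*.

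We call the factors $(1-\omega^2\kappa)Q'$ *holds*, the factors $J$ *moves*, and the factors $v$ and $F_Y$ *vertices*. All three are *events*. An event occupies its pair of blocks, or $\bar Y$, during one time step. A cell is *bad* if it meets an event, and good otherwise.

Only the term $Q$ acts in a good cell. Each good cell therefore carries a single label, $I$ or $A$, and good cells sharing an edge carry the same label. A *configuration* specifies the set $\mathcal B$ of bad cells and the labels of the good cells. Its weight is the sum of the corresponding histories.

**Contour estimate.** Let $\eta=\lambda^{2/3}$. We show that, even if every vertex is multiplied by a complex number $\xi$ with $|\xi|\le1/\eta$,

$$|\text{weight of a configuration}|\le\varepsilon^{|\mathcal B|}.\tag{S14}$$

Assign cost $1/t_1$ to a hold, cost $1/\ell_1$ to a move, and cost one per occupied block to a vertex.

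*Step 1: every nonzero history costs at least $|\mathcal B|/25$.* Call two adjacent blocks *mismatched* if their labels are neither $II$ nor $AA$. The term $Q$ preserves labels and annihilates mismatched pairs. Holds and moves have mismatched input and output, and holds preserve labels.

Start from the output of a hold or move, and follow this pair through the subsequent layers:

- If a vertex acts on one of its blocks, stop.
- Otherwise, if a move acts on one of its blocks, pass to the output pair of that move.
- Otherwise, keep the pair.

The pair being followed stays mismatched. Until we stop, we meet a hold or a move in any two consecutive gate layers, since one of them has a gate on exactly this pair unless a move intervenes. We thus collect cost at least one within $t_1$ time steps, after a displacement of at most $\ell_1$ blocks.

Consequently, the $5\times5$ square of cells around any bad cell contains cost at least one. This is immediate if the cell meets a vertex. Summing over the bad cells proves Step 1.

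*Step 2: a bound with amplified events.* Multiply each event by $\zeta^{\ell_1t_1\cdot\text{cost}}$, so that the weight becomes a polynomial in $\zeta$. Consider the circle $|\zeta|^{\ell_1t_1}=B$.

By inclusion–exclusion, the requirement that all cells of $\mathcal B$ be bad is a signed sum of $2^{|\mathcal B|}$ conditions. Each condition only forbids events in a given set of cells. In each term we can resum the labels, keeping the projectors that fix them outside $\mathcal B$. What remains is the trace of a product of operators.

A gate in which events are forbidden equals $Q$. Any other gate, without its vertex, is block diagonal with respect to $Q$, $Q'$ and $1-\Pi$. It is a contraction by Eqs. (S8) and (S13), since on the range of $Q'$ its norm is at most

$$B^{1/t_1}(1-\omega^2\kappa)+B^{1/\ell_1}\omega^2(\kappa-\mu)\le1 .$$

By Eq. (S10), the amplified norms of all vertices meeting one cell sum to

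$$\eta^{-1}\ell_1t_1\,O(\omega^2\ell\lambda+\ell^4\omega^4)=O(\ell^5\lambda^{1/3})\le1 .$$

The operator product thus has norm at most $e^{|\mathcal B|}$.

If some row of cells is entirely good, the product contains a rank-one projector, and the same bound holds for its trace. Otherwise $|\mathcal B|\ge M'\ge2L$, and the trace costs an extra factor of at most $4^L\le e^{|\mathcal B|}$. The polynomial is therefore bounded by $(2e^2)^{|\mathcal B|}$ on the circle.

By Step 1, it vanishes at $\zeta=0$ to order at least $\ell_1t_1|\mathcal B|/25$. The Schwarz lemma at $\zeta=1$ gives Eq. (S14).

**Contours.** A *contour* $\Gamma$ is a component of $\mathcal B$, where cells touching at a corner count as connected, together with the labels of the cells touching it. The labels $I$ and $A$ denote one-dimensional spaces, and a block labeled $*$ can only link events in the same or touching cells. The weight of a configuration therefore factorizes as $\prod_\Gamma w(\Gamma)$.

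Call $\Gamma$ *short* if it fits into a square of side less than $M/2$, and let $d(\Gamma)\le|\Gamma|$ be the smallest such side. Other contours are *long* and have $|\Gamma|\ge M/2$. Weights of short contours are translation invariant and independent of the torus, so they define contour weights in the plane.

In each component of the planar complement of $\Gamma$, the cells touching $\Gamma$ are connected through edges [17] and hence share a label. We call $\Gamma$ a $q$-contour if its exterior label is $q$, and write $\bar q$ for the other label. The interior components with label $q$ form $\mathrm{Int}_q\Gamma$. The *volume* of $\Gamma$ is $\Gamma$ together with its interior, and it has at most $d(\Gamma)^2\le d(\Gamma)|\Gamma|$ cells.

**Leading contributions.** The path of Step 1 can also be followed backward in time. Within a short contour, every hold or move thus has a vertex before it and another one after it. So there are no histories without a vertex. In a history with exactly one vertex, it is the only event and all labels agree. Let $w^{(1)}$ be the one-vertex part of $w$. Applying Eq. (S14) in the variable $\xi$ gives

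$$|w(\Gamma)|\le\eta\,\varepsilon^{|\Gamma|},\qquad|w(\Gamma)-w^{(1)}(\Gamma)|\le2\eta^2\varepsilon^{|\Gamma|}.\tag{S15}$$

Let $f_q^{(1)}$ be the sum of $w^{(1)}$ over $q$-contours modulo translations. It equals the sum of $(q|\text{vertex}|q)$ over the vertices per cell.

There are $\ell_1t_1$ gates per cell. By Eq. (S4), each contributes $-\omega^2\ell r_2$ for $q=I$ and $-\omega^2\ell p\hat s/2$ for $q=A$, with error $O(\omega^2\ell^2\lambda^2)$. The $F_Y$ contribute $\nu\omega^4[\chi_q+O(\ell^4\lambda^{1/2})]$, where $\chi_A:=\chi_+$. With $E=\nu\omega^2\lambda\ge\lambda$, Eq. (S11) yields

$$f_A^{(1)}=-E\,[x+O(\lambda^{1/3})],\qquad f_I^{(1)}=-E\,[1+O(\lambda^{1/3})].\tag{S16}$$

All weights are holomorphic in $x$. By Cauchy's estimate, Eqs. (S15) and (S16) may be differentiated once for $|x|\le3$, with the same error bounds.

## VI. Thermodynamic limit

In this section, we prove part (i) of the theorem. We follow the truncation scheme of Refs. [13–15]. We include the argument because the weights have no definite sign and the limit $T\to\infty$ is taken first.

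A contour *lies in* a set $W$ of cells if its volume and all cells touching it belong to $W$. Let $Z_q(W)$ be the sum over configurations of short contours lying in $W$ with exterior label $q$. Let $\partial W$ be the set of cells outside $W$ that share an edge with it.

**Cluster expansion.** We use the following form of the Kotecký–Preiss theorem [18], valid for a sufficiently small absolute constant $\varepsilon$. Suppose translation-invariant weights obey $|\tilde w(\Gamma)|\le\eta(e^5\varepsilon)^{|\Gamma|}$ with $\eta\le1$. Let $\Xi(W)$ be the sum of $\prod\tilde w$ over families of mutually non-touching $q$-contours lying in $W$. Then $\Xi(W)\neq0$, and $\log\Xi(W)$ is a sum of monomials $\Phi(\mathcal C)$ in the weights, indexed by connected clusters $\mathcal C$ lying in $W$. They satisfy

$$\sum_{\mathcal C\text{ covering a given cell}}|\Phi(\mathcal C)|\,e^{|\mathcal C|}\le\eta .\tag{S17}$$

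Here $|\mathcal C|$ is the total size of the contours, and a cluster covers their volumes and the cells touching them. Clusters of more than one contour contribute at most $\eta^2$.

Let $\tilde f$ be the sum of $\Phi$ over planar clusters modulo translations. Counting the clusters that cover a cell of $\partial W$ or have size at least $M/2$ gives

$$\big|\log\Xi(W)-\tilde f|W|\big|\le|\partial W|+2|W|e^{-M/2}.\tag{S18}$$

The last term is absent in the plane.

**Truncation.** Define recursively in the volume

$$\tilde w_q(\Gamma)=w(\Gamma)\left[\frac{Z_{\bar q}(\mathrm{Int}_{\bar q}\Gamma)}{\Xi_q(\mathrm{Int}_{\bar q}\Gamma)}\right]_{\rm cut},\tag{S19}$$

where the cut projects radially onto the disc of radius $e^{3|\Gamma|}$. If no contour lying in $W$ is cut, summing successively over outermost contours gives $Z_q(W)=\Xi_q(W)$.

The corresponding free energies $f_q(x)$ are continuous, real for real $x$, and bounded by one. Since $w^{(1)}$ vanishes when $\mathrm{Int}_{\bar q}\Gamma\ne\emptyset$, Eqs. (S15) and (S17) give

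$$f_q=f_q^{(1)}+O(\eta^2),\qquad\eta^2\le E\lambda^{1/3}.\tag{S20}$$

Put $f=\max_q\operatorname{Re}f_q$ and $\Delta_q=f-\operatorname{Re}f_q$. Call a $q$-contour *large* if $\Delta_qd(\Gamma)>1$. We claim that only large contours can be cut, and that in the plane

$$|Z_q(W)|\le e^{f|W|+|\partial W|}.\tag{S21}$$

We use induction on $|W|$. For a contour lying in $W$, the induction hypothesis and Eq. (S18) bound the ratio in Eq. (S19) by $\exp[(\Delta_qd(\Gamma)+2)|\Gamma|]$. This proves the first claim. It also proves Eq. (S21) when $\Delta_q=0$.

Now let $\Delta=\Delta_q>0$. Fix the outermost large contours, and let $W'$ be the part of $W$ outside their volumes. No contour lying in $W'$ is large or cut. By Eq. (S17), omitting the large contours changes $f_q$ by at most $e^{-1/\Delta}\le\Delta/2$. Using Eq. (S18) in $W'$ and the induction hypothesis in the interiors, we get

$$|Z_q(W)|\le e^{f|W|+|\partial W|}\sum_{\text{outermost large families}}e^{-\Delta|W'|/2}\prod_\Gamma(e^4\varepsilon)^{|\Gamma|}.\tag{S22}$$

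To bound the sum, order the cells and repeatedly inspect the first unassigned one. It belongs either to $W'$ or to the volume of one large contour, which is then assigned as a whole. Since $\Delta\le2$, the choices at each step have total weight at most

$$e^{-\Delta/2}+\tfrac14e^{-1/\Delta}\le e^{-\Delta/4}.$$

The sum is therefore at most one, which proves Eq. (S21).

**The torus.** Set $\tau=|\mathbb T|e^{-M/2}$. The same argument gives Eq. (S21) on the torus, with an extra factor $\exp(2|W|e^{-M/2})$. For $W=\mathbb T$ the inspection takes at least $4|\mathbb T|/M^2$ steps. For real $x$ there are thus two cases:

- If $\Delta_qM\le2$, no short contour is cut. Then $Z_q(\mathbb T)>0$ and $|\log Z_q(\mathbb T)-f_q|\mathbb T||\le2\tau$.
- If $\Delta_qM>2$, then $|Z_q(\mathbb T)|\le\exp(f|\mathbb T|+2\tau-2M'/M^2)$.

For configurations containing long contours, apply Eq. (S14) to the union of the long contours and Eq. (S21) to the regions between them. This gives

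$$\big|\operatorname{Tr}\mathcal T^T-Z_A(\mathbb T)-Z_I(\mathbb T)\big|\le e^{f|\mathbb T|+2\tau}\Big[\prod_{\Gamma\text{ long}}\big(1+(e^3\varepsilon)^{|\Gamma|}\big)-1\Big]\le e^{f|\mathbb T|+2\tau}(e^\tau-1).\tag{S23}$$

For an upper bound on $\theta_L$, we use $\limsup_{M'\to\infty}|\operatorname{Tr}\mathcal T^{t_1M'}|^{1/M'}=\Lambda_s^{t_1}$. This gives $\nu\theta_L\le f+3e^{-M/2}$.

For a lower bound, choose $M'=\lceil e^{M/4}\rceil$, so that $\tau\to0$. At least one $\Delta_q$ vanishes, and hence for large $M$

$$4^L\Lambda_s^T\ge\operatorname{Tr}\mathcal T^T\ge\tfrac12e^{f|\mathbb T|}.$$

Together these bounds give

$$|\theta_L-\theta|\le Ce^{-L/(4\ell_0)},\qquad\theta=\frac{\max(f_A,f_I)}{\nu},\tag{S24}$$

for all real $|x|\le4$. This proves (i). As a limit of convex functions, $\theta$ is convex.

## VII. Transition and dynamical order parameters

In this section, we prove parts (ii)–(iv).

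**Location and analyticity.** By Eqs. (S16) and (S20), the continuous function $f_A-f_I$ has a real zero, and every real zero satisfies $x_c=1+O(\lambda^{1/3})$. Near any other real point, one phase $q$ has $\Delta_q=0$ in a complex neighborhood. None of its contours is cut there, so $f_q$ is holomorphic and $\theta$ is real analytic.

**The kink.** Fix a zero $x_c$ and an integer $d_0$, and consider real $|x-x_c|\le1/(2d_0)$. We show by induction on $d(\Gamma)\le d_0$ that $\Gamma$ is not cut on this interval and that

$$|\tilde w_q|+|\partial_x\tilde w_q|\le\eta(e^5\varepsilon)^{|\Gamma|}.\tag{S25}$$

Let $W=\mathrm{Int}_{\bar q}\Gamma$. By the induction hypothesis, $Z_A(W)$ and $Z_I(W)$ are given by convergent cluster expansions. These remain convergent for the weights $\tilde w+z\,\partial_x\tilde w$ with $|z|\le1$. Cauchy's estimate in $z$ then bounds both logarithmic $x$-derivatives by $|W|$.

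At $x_c$, the logarithm of the ratio in Eq. (S19) is at most $2|\Gamma|$ by Eq. (S18). It changes by at most $|W|/d_0\le|\Gamma|$ as $x$ moves away from $x_c$ within the interval. So $\Gamma$ is not cut. The left side of Eq. (S25) is then at most $\eta(e^3\varepsilon)^{|\Gamma|}(2+2|\Gamma|^2)$, which closes the induction.

The clusters of size at most $d_0$ reproduce $f_q$ up to $e^{-d_0}$. By Eqs. (S15), (S17) and (S25), the derivative of their sum is $\partial_xf_q^{(1)}+O(\eta^2+e^{-d_0})$. Consider the difference quotients between $x_c$ and $x_c\pm1/(2d_0)$ as $d_0\to\infty$. They equal $-E[1+O(\lambda^{1/3})]$ for $f_A$ and $O(E\lambda^{1/3})$ for $f_I$. One-sided derivatives of $\theta$ exist by convexity, and $E/(\nu\bar s)=p/2$. At $s_c=\bar sx_c$ we therefore find

$$-\theta'(s_c^-)=p/2+O(\lambda^{1/3}),\qquad-\theta'(s_c^+)=O(\lambda^{1/3}).\tag{S26}$$

A convex function cannot have two points with this property. The zero is thus unique, which proves (ii).

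**Activity.** Convexity, Eq. (S26) and the chords over $x\in[-3,-2]$ and $x\in[2,3]$ extend the two slope estimates to $-2\bar s\le s<s_c$ and $s_c<s\le2\bar s$. Derivatives of convex functions converge wherever the limit is differentiable, so $a=-\theta'$ there. This proves (iii) for the activity.

**Temporal correlations.** Let

$$\mathcal O=\sum_{t\text{ odd}}\sum_ik_i(t)[k_i(t+1)-p].$$

For real $|z|\le1$, the average $\langle e^{z\mathcal O}\rangle_0$ is generated by a tilted map for two consecutive collisions. Expand this map in a Dyson series in $\omega$. Each term maps the basis vectors $|\mathbf n\rangle\langle\mathbf n'|$ injectively to multiples of basis vectors. The multiplier is a phase times one factor per site, namely a matrix element of $e^{zk(k'-p)}$ between normalized states of that site's two ancillas.

Each factor has modulus at most $e$. At a site without flips there are three cases:

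- For $n_i=n_i'=1$, the factor is 1.
- For $n_i\ne n_i'$, it is $\cos^2b$.
- For $n_i=n_i'=0$, the outcomes $k,k'$ are independent with mean $p$, so the factor is at most $e^{z^2}$.

Summing over flips bounds the norm of the map by $[e^{z^2}+e(e^{4\omega}-1)]^L\le e^{(z^2+C\omega)L}$. The biased ensemble has density at most $e^{|s|LT}$ relative to the unbiased one. Jensen's inequality then gives

$$z\langle\mathcal O\rangle_s\le(z^2+C\omega+|s|)LT+O(L).$$

Choosing $z=\pm\sqrt\omega$ and repeating the argument for even $t$, we obtain

$$c_{(0,1)}=a(p-a)+O(\sqrt\omega).\tag{S27}$$

Since $\sqrt\omega=O(\lambda^{1/4})$, this completes (iii).

**Variance.** Let $\epsilon_L$ be the bound in Eq. (S24), and let $\Delta a$ be the jump in Eq. (S26). The second difference of $\theta_L$ at $s_c$ with step $h$ is at least $h\Delta a-4\epsilon_L$. Choosing $h=8\epsilon_L/\Delta a$ gives

$$\sup_s\theta_L''\ge\frac{(\Delta a)^2}{16\epsilon_L},$$

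where a kink of $\theta_L$ counts as infinite curvature. This proves (iv). ∎

## VIII. Nonresonant dynamics

In this section, we prove the statement made in the main text for fixed $b$ and $\varphi$ with $\sin2b\ne0$ and $r_1,r_2>0$. Note that $r_0=4/b^2$ is always positive.

Take $\lambda$ to be a small constant, with $\omega^2\le\lambda$ and complex $|\hat s|\le\lambda$. In Sec. III, split off the one-site terms $(\min_jr_j)(1-X_i)$ instead of the two-site terms, and include all flip terms in $h_0$. Its kernel is then spanned by $|{+}{+})$ alone, and its gap is at least $\min_jr_j$.

Equations (S9), (S10), (S14) and (S15) hold with the single reference label $+$. No ratios of partition functions arise, so the cluster expansion applies directly to the holomorphic weights $w$ and gives a holomorphic free energy $f_+$. The torus estimates of Sec. VI yield $\theta=f_+/\nu$, which is analytic for $|s|<\lambda\omega^2$.
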